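\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Binomial edge ideals without $S$-pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, due to Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh and to Ohtani, that the admissible paths of a graph yield the reduced Gr\"obner basis of its binomial edge ideal. The proof checks the definition of a Gr\"obner basis directly, by means of one monomial substitution and one shortest path. It uses neither Buchberger's criterion nor a reduction procedure. The same argument shows that binomial edge ideals are radical and writes them as intersections of explicit prime ideals.
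\end{abstract}

\maketitle

\section*{Introduction}

Fix a field $K$ and a simple graph $G$ whose vertices are the elements of $[n]=\{1,\ldots,n\}$. In $S=K[x_1,\ldots,x_n,y_1,\ldots,y_n]$ write $f_{ij}=x_iy_j-x_jy_i$ for all $i,j\in[n]$. The $f_{ij}$ with $\{i,j\}\in E(G)$ generate the {\em binomial edge ideal} $J_G$. Throughout, $<$ denotes the lexicographic order with $x_1>\cdots>x_n>y_1>\cdots>y_n$.

These ideals were introduced by Herzog, Hibi, Hreinsd\'ottir, Kahle and Rauh \cite{HHHKR} and by Ohtani \cite{Oh}. The main result of \cite{HHHKR}, its Theorem~2.1, describes the reduced Gr\"obner basis of $J_G$ by certain paths in $G$; see also \cite[Theorem~3.2]{Oh}. The proof in \cite{HHHKR} applies Buchberger's criterion. It sorts the pairs of paths according to their endpoints, splices two paths into a third, cuts this one into admissible pieces, and builds a standard expression from the pieces. Rauh \cite{R} found a more conceptual proof, which also covers matrices with more than two rows. It still goes through Buchberger's criterion: the $S$-polynomial of two paths that meet is reduced as far as possible, and the remainder is shown to vanish by a multidegree argument. Conca, De Negri and Gorla \cite{CDG, CDG2} determined the multigraded generic initial ideal of $J_G$, again by reducing $S$-pairs.

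The aim of this note is to show that pairs of paths and their $S$-polynomials can be dispensed with. We take any nonzero $f\in J_G$ and restrict $G$ to the vertices occurring in $m=\ini_<(f)$. A monomial substitution shows that this subgraph contains a path from some $i$ to some $j>i$ with $x_iy_j\mid m$. A shortest such path gives a basis element whose initial monomial divides $m$, and this is all that has to be shown.

The individual tools have been used before, and the closest earlier work is that of Rauh \cite{R} and of Badiane, Burke and Sk\"oldberg \cite{BBS}. The shortest path argument appears in \cite[Lemma~3]{R} and, in the form used here, in \cite[Section~2]{BBS}. The latter paper quotes the Gr\"obner basis theorem and goes on to compute the Graver basis and the universal Gr\"obner basis of $J_G$. On the way it characterizes the binomials in $J_G$ by their degrees on connected components, which are the quantities in \eqref{degrees} below. Our substitution is the usual parametrization of matrices of rank one, and a version of it occurs in the proof of \cite[Proposition~3.8]{HHHKR}. The induction showing that the path binomials lie in $J_G$ is the one in the proof of \cite[Theorem~2.1]{CDG}. What we add is the observation that these tools, applied to the initial monomial of an arbitrary element of $J_G$, prove the theorem itself.

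In Section~1 we define the substitution and prove the only lemma that we need. Section~2 contains the proof of the theorem, which relies on no outside result. In Section~3 we read off from the same proof that $J_G$ is radical and obtain its prime decomposition. These two facts require separate arguments in \cite{HHHKR}.

\section{Induced subgraphs and initial monomials}

For $W\subset[n]$ let $G_W$ be the subgraph of $G$ induced on $W$, and let $C_1,\ldots,C_c$ be the vertex sets of its connected components. We define a $K$-algebra homomorphism $\varphi_W\colon S\to K[y_1,\ldots,y_n,t_1,\ldots,t_c]$ by
\[
(x_v,y_v)\longmapsto
\begin{cases}
(t_ky_v,\,y_v), & \text{if } v\in C_k,\\
(0,0), & \text{if } v\notin W.
\end{cases}
\]
Then $\varphi_W(f_{ij})=0$ if one of $i,j$ lies outside $W$, and also if both lie in the same $C_k$. Every edge of $G$ is of one of these two kinds, so
\[
J_G\subset\Ker(\varphi_W)\quad\text{for all } W\subset [n].
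\]
For a monomial $m\in S$ we write $\supp(m)$ for the set of vertices $v$ such that $x_v$ or $y_v$ divides $m$. Thus $\varphi_W(m)$ is a monomial if $\supp(m)\subset W$, and is zero otherwise.

\begin{Lemma}
\label{cancel}
Let $0\neq f\in\Ker(\varphi_W)$ and $m=\ini_<(f)$, and suppose that $\supp(m)\subset W$. Then $x_iy_j$ divides $m$ for some vertices $i<j$ in the same connected component of $G_W$.
\end{Lemma}

\begin{proof}
The monomial $\varphi_W(m)$ must cancel in $\varphi_W(f)$. Hence $f$ contains a monomial $m'<m$ with $\varphi_W(m')=\varphi_W(m)\neq 0$. Write $m=\prod_v x_v^{a_v}y_v^{b_v}$ and $m'=\prod_v x_v^{a'_v}y_v^{b'_v}$. Comparing the exponents of $y_v$ and of $t_k$ in the two images, we get
\begin{equation}
\label{degrees}
a_v+b_v=a'_v+b'_v\quad\text{for all } v,
\qquad
\sum_{v\in C_k}a_v=\sum_{v\in C_k}a'_v\quad\text{for all } k.
\end{equation}
Since $m\neq m'$, the first equation shows that $a_i\neq a'_i$ for some $i$. Take the smallest such $i$. Then $a_i>a'_i$, because $m>m'$. So $x_i$ divides $m$, and $i$ belongs to some $C_k$. By the second equation there is a $j\in C_k$ with $a_j<a'_j$. The choice of $i$ forces $j>i$, and the first equation gives $b_j>b'_j$. Therefore $y_j$ divides $m$.
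\end{proof}

\section{Admissible paths and the reduced Gr\"obner basis}

A {\em path} of length $r$ from $i$ to $j$ is a sequence $\pi\colon i=i_0,i_1,\ldots,i_r=j$ in which consecutive vertices are adjacent. We call $i_1,\ldots,i_{r-1}$ its {\em inner} vertices. Following \cite{HHHKR}, we say that $\pi$ is {\em admissible} if $i<j$ and
\begin{enumerate}
\item[(i)] no vertex occurs twice in $\pi$;
\item[(ii)] every inner vertex is smaller than $i$ or larger than $j$;
\item[(iii)] no path from $i$ to $j$ uses only a proper subset of the vertices of $\pi$.
\end{enumerate}
In this case $u_\pi$ denotes the product of the variables $x_v$ for the inner vertices $v>j$ and the variables $y_v$ for the inner vertices $v<i$. The initial monomial of $u_\pi f_{ij}$ is $u_\pi x_iy_j$, and its coefficient is $1$.

\begin{Theorem}[\cite{HHHKR}, \cite{Oh}]
\label{main}
For every simple graph $G$ on $[n]$, the reduced Gr\"obner basis of $J_G$ with respect to $<$ is
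\[
{\mathcal G}=\{\,u_\pi f_{ij}\,:\, i<j \text{ and $\pi$ is an admissible path from $i$ to $j$}\,\}.
\]
\end{Theorem}

\begin{proof}
We verify in turn the three requirements in the definition of a reduced Gr\"obner basis.

\medskip
\noindent
{\em First Step: ${\mathcal G}\subset J_G$.}
We show more generally that $z_1\cdots z_{r-1}f_{ij}\in J_G$ for every path $i=i_0,\ldots,i_r=j$ with $r\geq 1$ and every choice of $z_s\in\{x_{i_s},y_{i_s}\}$. For $r=1$ this is the definition of $J_G$. For $r>1$ put $v=i_1$. Since $f_{iv}\in J_G$, the identities
\[
x_vf_{ij}=x_jf_{iv}+x_if_{vj},\qquad y_vf_{ij}=y_jf_{iv}+y_if_{vj}
\]
give $z_1f_{ij}\in J_G+(f_{vj})$. By induction on $r$ we have $z_2\cdots z_{r-1}f_{vj}\in J_G$, and the claim follows.

\medskip
\noindent
{\em Second Step: if $0\neq f\in J_G$, then $\ini_<(g)$ divides $\ini_<(f)$ for some $g\in{\mathcal G}$.}
Put $m=\ini_<(f)$ and $W=\supp(m)$. Call a path in $G_W$ from a vertex $i$ to a vertex $j$ {\em good} if $i<j$ and $x_iy_j\mid m$. Since $\varphi_W(f)=0$, good paths exist by Lemma~\ref{cancel}. Let $\pi$ be shortest among all good paths, and let it run from $i$ to $j$. In particular $\pi$ is a shortest path from $i$ to $j$ in $G_W$, so it satisfies (i) and (iii).

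Let $v$ be an inner vertex of $\pi$. Since $v\in W$, at least one of $x_v$ and $y_v$ divides $m$.
\begin{itemize}
\item If $x_v\mid m$, then $v>j$, for otherwise the part of $\pi$ from $v$ to $j$ would be a shorter good path.
\item If $y_v\mid m$, then $v<i$, for otherwise the part of $\pi$ from $i$ to $v$ would be a shorter good path.
\end{itemize}
Thus (ii) holds, and the variable that $v$ contributes to $u_\pi$ divides $m$. Hence $u_\pi f_{ij}\in{\mathcal G}$, and the squarefree monomial $u_\pi x_iy_j$ divides $m$.

\medskip
\noindent
{\em Third Step: ${\mathcal G}$ is reduced.}
Let $u_\pi f_{ij}$ and $u_\sigma f_{k\ell}$ be elements of ${\mathcal G}$ such that $u_\pi x_iy_j$ divides one of the two monomials of $u_\sigma f_{k\ell}$. We have to show that the two elements are equal. The divisibility implies that every vertex of $\pi$ is a vertex of $\sigma$. In both monomials of $u_\sigma f_{k\ell}$, all $x$-variables have index at least $k$ and all $y$-variables have index at most $\ell$. Therefore $k\leq i<j\leq \ell$, and condition (ii) for $\sigma$ gives $i=k$ and $j=\ell$. By condition (iii) for $\sigma$, the two paths now have the same vertices. So $u_\pi f_{ij}=u_\sigma f_{k\ell}$.
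\end{proof}

The following example illustrates the two choices made in the Second Step.

\begin{Example}
Let $G$ have the edges $\{1,3\}$, $\{1,4\}$ and $\{2,4\}$. Then
\[
{\mathcal G}=\{f_{13},\ f_{14},\ f_{24},\ y_1f_{34},\ x_4f_{12},\ x_4y_1f_{23}\}.
\]

(a) The set $W$ has to depend on the monomial. The map $\varphi_{[4]}$ does not exclude $x_2y_3$ from $\ini_<(J_G)$, since it sends $f_{23}$ to zero. The map $\varphi_{\{2,3\}}$ does exclude it, since $G_{\{2,3\}}$ has no edge.

(b) The endpoints have to vary when the length is minimized. For $m=x_1x_2x_4y_3$ the path $2,4,1,3$ is good and is the shortest path from $2$ to $3$, but its monomial $x_4y_1$ does not divide $m$. The shortest good path is $1,3$, and it yields the divisor $x_1y_3$.
\end{Example}

\section{The prime decomposition of a binomial edge ideal}

For $W\subset[n]$ let $Q_W$ be the ideal generated by the variables $x_v,y_v$ with $v\notin W$ and by the $f_{ij}$ with $i$ and $j$ in the same connected component of $G_W$. In the notation of \cite{HHHKR} this is $P_{[n]\setminus W}(G)$. The next statement combines Corollary~2.2 and Theorem~3.2 of that paper.

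\begin{Corollary}
\label{decomposition}
One has $Q_W=\Ker(\varphi_W)$ for all $W\subset[n]$, and $J_G=\bigcap_{W\subset[n]}Q_W$. In particular, the ideals $Q_W$ are prime and $J_G$ is radical.
\end{Corollary}

\begin{proof}
We use twice the standard fact that ideals $I\subset I'$ with $\ini_<(I')\subset\ini_<(I)$ are equal.

We saw in Section~1 that $\varphi_W$ annihilates the generators of $Q_W$. Let $m$ be the initial monomial of a nonzero element of $\Ker(\varphi_W)$. If $\supp(m)\not\subset W$, then a variable in $Q_W$ divides $m$. Otherwise, by Lemma~\ref{cancel}, the initial monomial of some $f_{ij}\in Q_W$ divides $m$. Hence $Q_W=\Ker(\varphi_W)$, and this ideal is prime because $\varphi_W$ takes values in a domain.

Now let $Q=\bigcap_W\Ker(\varphi_W)$, so that $J_G\subset Q$. The only property of $f$ used in the Second Step was that $\varphi_W(f)=0$ for $W=\supp(\ini_<(f))$. That step therefore applies to every nonzero $f\in Q$. Together with the First Step it gives $\ini_<(Q)\subset\ini_<(J_G)$, and so $Q=J_G$.
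\end{proof}

In these terms, the proof of Theorem~\ref{main} amounts to the chain of inclusions
\[
\ini_<(J_G)\subset\bigcap_{W\subset[n]}\ini_<(Q_W)\subset(\ini_<(g): g\in{\mathcal G})\subset\ini_<(J_G).
\]
Over an algebraically closed field, the equality of the first two ideals also follows from \cite[Sections~1 and~2]{CDG}, where it rests on the theory of Cartwright--Sturmfels ideals and a theorem of Brion.

\end{document}
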